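# Long-range molecular order in precursor films of spreading chain molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that chain molecules with one strongly attracted end can spread as a precursor film that is ordered over a few neighbour shells. We prove that the order can extend to all distances. Our model has flexible Lennard-Jones chains of any length, whose hard heads anchor reversibly to the surface and which leave a ridge-shaped droplet by activated hopping. On a corrugated surface, strong grafting gives long-range crystalline order in a zone that grows as $t^{1/2}$ and contains almost the whole film. On a flat surface it gives triangular order over any prescribed number of shells. The density profile determines the adsorption isotherm, and the correlations at the tip determine the pair potential. Local equilibrium is derived, and no mean-field approximation is made.

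---

The experiments of Heslot *et al.* [1] established that a spreading droplet is preceded by layers of molecular thickness, which advance as $t^{1/2}$. Their shape depends on the molecules and the substrate, and changes when the chain ends can attach to the surface [2]. Such layers matter in practice as well, since coatings made of end-grafted chains owe many of their properties to their internal order [3].

Haataja, Nieminen and Ala-Nissila [4] studied this order by Molecular Dynamics. For dimers that prefer to stand upright they found correlations out to the fourth or fifth neighbour, and the order survived for flexible chains of four and eight beads. They suggested that the structure of the film could reveal the molecular interactions. Later theories, reviewed in Ref. [5], explain the $t^{1/2}$ law and the density profile using mean-field closures [6,7] or moving-boundary descriptions [8]. They treat structureless particles.

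For hard lattice particles in equilibrium, crystalline order is well understood [9–11]. Much less is known during transport. A recent study of the diffusion of extended hard particles has to assume the hydrodynamic limit in two dimensions, and leaves out the ordered phase [12]. We know of no proof that a spreading film orders, and no result on how far its order can reach. Here we settle both questions in a model that keeps the asymmetric, flexible chains of Ref. [4] and replaces their Newtonian motion by activated hopping.

We measure energies in units of $kT$. The surface is divided into unit cells $x=(x_1,x_2)$. The coordinate $x_1\ge1$ is the distance from the droplet, and $x_2$ has period $L$, with nearest-image interactions. We write $|y|=|y_1|+|y_2|$. A cell holds $n_x\in\{0,1\}$ *anchored* molecules and $m_x\ge0$ *mobile* ones, and $\eta_x=n_x+m_x$.

An anchored molecule is an off-lattice chain of $\nu\ge2$ beads with bounded bond lengths. Its first bead, the head, lies above its cell, and its state $\sigma$ lists the bead positions relative to that cell. An isolated molecule has Boltzmann measure $q\lambda(d\sigma)$, where $\lambda$ is a probability measure and $\ln q$ is the grafting free energy. The measure $\lambda$ contains the intrachain and bead–surface potentials. These may differ from bead to bead, as in both the "ordinary" and "shifted" cases of Ref. [4]. We assume that the conformation, measured from the in-plane position of the head, is independent of that position, and that no bead then occupies any given point with positive probability.

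Beads of different anchored molecules interact through a Lennard-Jones potential without cutoff. In addition, two heads cannot come closer than $d$ in the plane. Table I defines the corrugated and flat surfaces that we consider.

Two properties of the energy $H$ will be used. First, the energy $U_y(\sigma,\sigma')$ of two molecules whose cells differ by $y$ satisfies, for some $R\ge1$,

$$U_y\ge-J(y),\qquad |U_y|\le J(y)\ \text{ for }|y|>R,\qquad \sum_y|y|J(y)<\infty. \tag{1}$$

Second, insert a molecule with its head at any allowed in-plane position. The $\lambda$-average over its conformations obeys

$$e^{-J_0}\le\langle e^{-\Delta H}\rangle_\lambda\le e^{J_0}, \tag{2}$$

whatever the surroundings. The upper bound follows from (1). For the lower bound, at most $\nu(2R+1)^2$ beads belong to molecules within $R$ cells. With probability at least $1/2$, all the new beads keep a fixed positive distance from these.

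The mobile molecules form a dilute, noninteracting population on top of the film, as in Ref. [8] and in precursor-state theories of adsorption [13]. Each hops to each neighbouring cell at unit rate. An anchored molecule becomes mobile at a rate $\omega$, which may depend on the anchored configuration but lies between two positive constants. Where $n_x=0$, each mobile molecule anchors at the detailed-balance rate $\omega\,q\,e^{-\Delta H}\lambda(d\sigma)$, with $\omega$ the rate of the reverse move. The droplet feeds each cell with $x_1=1$ at rate $z_0$ and absorbs molecules that hop to $x_1=0$. At $t=0$ the surface is empty.

Let $\Xi_B^\tau(z)$ be the partition function of anchored molecules in an $\ell\times\ell$ square $B$, at fugacity $z$ and with surroundings $\tau$. We show below that there is a pressure $p(z)$ with

$$\big|\ell^{-2}\ln\Xi_B^\tau(z)-p(z)\big|\le C/\ell, \tag{3}$$

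uniformly in $\tau$ and in bounded $z$. The adsorption isotherm is $\rho(z)=zp'(z)$, and it may have jumps. In the variable $\xi=x_1/\sqrt t$, define a fugacity profile $Z$ and a total density profile $E$ by

$$Z''=-\tfrac12\xi E',\qquad E=Z+\rho(Z),\qquad Z(0)=z_0,\quad Z(\infty)=0, \tag{4}$$

or, in integrated form,

$$-2Z'=\xi E+\int_\xi^\infty E\,du,\qquad Z(\xi)=\int_\xi^\infty\Big(u-\frac\xi2\Big)E(u)\,du. \tag{5}$$

To describe the structure of the film, take a bounded function $O$ of the anchored molecules in finitely many cells. Average its translates, at time $t$, over the strip $\xi\sqrt t<x_1<(\xi+h)\sqrt t$, where $\xi>0$. Let $t,L\to\infty$ in any manner, and then $h\to0$. We write $[O]_\xi$ for any limit point. The *precursor pair correlation function* is $G_\xi(r)=[n_0n_r]_\xi$.

Our main result concerns the corrugated surface. *There is a constant $A$, depending only on $\lambda$ and the pair interaction, such that for all $q$, $z_0$, $\xi$ and every separation $r$,*

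$$\Big|G_\xi(r)-\frac{1+(-1)^{r_1+r_2}}4\Big|\le\frac{A}{qZ(\xi)}. \tag{6}$$

The subtracted term is the correlation function of a perfect $c(2\times2)$ crystal. The error does not grow with $r$, so wherever $qZ>4A$ the film has long-range order. The surface and the droplet favour neither sublattice, so this order is spontaneous. At the tip, where $qZ$ is small, the order is absent and $G_\xi(r)\to[n_0]_\xi^2$ as $|r|\to\infty$.

On a flat surface positional long-range order is not expected [14], but the number of ordered shells has no upper limit. *For every radius $r_0$ and tolerance $\delta$ there is a constant $A'$, independent of $q$ and $z_0$, with the following property. Where $qZ(\xi)\ge A'$, all but a fraction $\delta$ of the heads have neighbours that match a triangular lattice of spacing $d$, out to radius $r_0$ and up to displacements $\delta$.*

We next consider the density profile and the width of the ordered zone. *On both surfaces the mean density $\langle\eta_x\rangle_t$, averaged along the ridge, converges weakly on $\xi>0$ to $E(\xi)$.* Let $z_*=A/(\delta q)$ or $A'/q$, respectively, and suppose $2z_*<z_0$. Order with tolerance $\delta$ then holds for $x_1<\xi_*\sqrt t$, where $Z(\xi_*)=z_*$, and

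$$\xi_*^2\ge\frac{2(z_0-2z_*)}{z_0+1},\qquad \frac{\int_{\xi_*}^\infty E}{\int_0^\infty E}\le\frac{2z_*}{z_0\xi_*},\qquad E(\xi_*+w)\le\frac{2z_*}{w\xi_*}. \tag{7}$$

Thus only a fraction $O(1/q)$ of the film lies outside the ordered zone, and the edge has relative width $O(1/q)$. Order and a sharp edge were seen together in the simulations [4]. Here both follow from strong grafting.

Finally, *the film determines the interactions.* A measured profile $E$ gives $Z$ through (5), and the curve $(Z,E-Z)$ is the isotherm for $0<z<z_0$. This is the Boltzmann–Matano construction [15], which is exact here even across phase transitions. Moreover, for bounded $\psi\ge0$ and $r\neq0$, as $\xi\to\infty$,

$$[n_0n_r\,\psi(\sigma_0,\sigma_r)]_\xi=(qZ)^2\,\{1+O(Z)\}\iint\psi\,e^{-U_r}\,d\lambda\,d\lambda. \tag{8}$$

Likewise $[n_0\psi(\sigma_0)]_\xi=qZ\{1+O(Z)\}\int\psi\,d\lambda$. The tip therefore gives $q$, $\lambda$ and the full pair potential.

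All these statements rest on local equilibrium at a fixed time. Let $O$ depend on the cells of a finite set $B$, and let $\Gamma_B^zO$ be its Gibbs average in $B$ at fugacity $z$, given the surroundings. We shall prove that

$$[O]_\xi=[\Gamma_B^{Z(\xi)}O]_\xi. \tag{9}$$

Any bound that holds in a finite box for all surroundings then holds in the film.

The derivation has six steps. The first five prove (9) by adapting the entropy-production method [16], applied to phase transitions in Ref. [17], and the $H_{-1}$ method [18]. For fixed-time entropy estimates in other models see Ref. [19]. The sixth step proves the order. Constants $C$ may depend on the model parameters, but not on $t$, $L$, the block sizes or the surroundings. Further dependence is shown by subscripts. All sums below converge, because the number of molecules ever emitted is Poisson distributed and their hopping rates are bounded.

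(i) We begin with the pressure and the profile. By (2), opening one more cell multiplies a partition function by a factor between $1$ and $1+Cz$. Emptying the cells within $R$ of the boundary of $B$ therefore changes $\ln\Xi_B^\tau$ by $O(\ell)$. By (1), the remaining interaction with $\tau$ is also $O(\ell)$. Tiling a square of side $\ell\ell'$ by squares of side $\ell$, and then of side $\ell'$, gives (3).

The pressure is convex in $\ln z$, and $\rho\le\min(1,Cz)$. Let $\rho_B^\tau(u)$ be the mean density in $B$ at fugacity $u$. Convexity and (3) give $\{\rho_B^\tau(u)-\rho(z)\}\ln(u/z)\ge-C/\ell$. Hence, for bounded $u$ and $z$,

$$\{\rho_B^\tau(u)-\rho(z)\}(u-z)\ge-C/\ell. \tag{10}$$

To solve (4), approximate $z+\rho(z)$ by smooth functions $\phi$ with $\phi'\ge1$ and $z\le\phi\le Cz$. By Schauder's theorem, the map

$$Z\mapsto z_0\frac{\int_\xi^\infty g}{\int_0^\infty g},\qquad g(\xi)=\exp\Big\{-\tfrac12\int_0^\xi u\,\phi'(Z(u))\,du\Big\},$$

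has a fixed point. It is convex and decreasing, and it satisfies (5) with $E=\phi(Z)$. Since $ge^{\xi^2/4}$ is nonincreasing, $Z\le z_0e^{-\xi^2/4}$. Helly's selection theorem preserves these properties when the smoothing is removed, and $E$ is nonincreasing.

Because $E\le CZ$, Eq. (5) and Gronwall's inequality show that $Z$ never vanishes. Thus $Z'<0$, and $E=Z+\rho(Z)$ except at countably many points. Equation (5) also gives $\int_\xi^\infty E\le2Z/\xi$. It follows that $-Z'\le C(1+\xi)Z$ and $\ln(z_0/Z)\le C(\xi+\xi^2)$. Uniqueness follows from the convergence proved in step (iii).

(ii) Next we bound the dissipation. The dynamics is reversible for the unnormalized measure $\pi$ with weight $z_0^{\sum\eta_x}e^{-H}\prod q\lambda(d\sigma_x)/\prod m_x!$. Let $f_t$ be the density of the law at time $t$ with respect to $\pi$. Then

$$F(t):=\langle\ln f_t\rangle_t=-\int_0^tI\,ds,\qquad I=\sum(\Phi_+-\Phi_-)\ln(\Phi_+/\Phi_-).$$

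The sum runs over pairs of opposite transitions, with probability fluxes $\Phi_\pm$. To justify this identity, note that $f_t\le1$ by reversibility. Differentiate the $\pi$-integral of $(f+\epsilon)\ln(f+\epsilon)-\epsilon\ln\epsilon$, and let $\epsilon\downarrow0$ by monotone convergence.

For summable fugacities $z_x$, let $\mu$ be the state with Poisson mobile molecules and a Gibbs anchored layer, whose partition function is $\Xi[z]$. The entropy of the film relative to $\mu$ is

$$D=F(t)+\sum_x\langle\eta_x\rangle_t\ln\frac{z_0}{z_x}+\sum_xz_x+\ln\Xi[z]\ \ge0. \tag{11}$$

Only mobile molecules move, so $\partial_t\langle\eta_x\rangle=\Delta\langle m_x\rangle$, where $\Delta$ is the lattice Laplacian and $m=z_0$ at $x_1=0$. Summation by parts gives

$$\sum_xx_1\langle\eta_x\rangle_t=Lz_0t,\qquad\sum_xx_1^3\langle\eta_x\rangle_t\le Lz_0(t+3t^2). \tag{12}$$

Put $V=L\sqrt t$, and take $z_x=z_0e^{1-x_1/\sqrt t}$ in (11). Since $\ln\Xi[z]\le C\sum z_x$, we obtain

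$$\int_0^tI\,ds+\sum_x\langle\eta_x\rangle_t\le CV. \tag{13}$$

(iii) We now derive the density profile. Let $Q$ be a $K\times K$ square, where $K$ is odd and a multiple of $\ell$, and let $B\subset Q$ be an $\ell\times\ell$ square. Write $\zeta$ for the mobile density in $Q$ and $n_B$ for the anchored density in $B$. Let $I_Q$ be the part of $I$ due to moves inside $Q$. For a fixed Lipschitz cutoff $0\le\chi\le1$ of bounded support, and $z\le z_0$, we claim that

$$\big\langle\chi(\zeta)(\zeta-z)\{n_B-\rho(z)\}\big\rangle\ge-\frac C\ell-\frac{C_\ell}{K^2}-C_K\sqrt{I_Q}. \tag{14}$$

Hops in $Q$ and exchanges in $B$ conserve the number $N$ of molecules that are mobile in $Q$ or anchored in $B$. Condition on $N$ and on everything that these moves leave fixed. The cutoff restricts us to $N\le CK^2$. In unit time, these moves bring all $N$ molecules to one corner of $Q$, as mobile molecules, with probability at least $c_K>0$. They therefore have a spectral gap that is uniform in the conditioning.

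Since $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, the Poincaré inequality for $\sqrt f$ lets us replace the conditional law by the canonical one, with error $C_K\sqrt{I_Q}$. In the canonical law, a configuration of $k$ anchored molecules in $B$ has its Boltzmann weight multiplied by

$$N(N-1)\cdots(N-k+1)K^{-2k}=u^k+O(C_\ell/K^2),\qquad u=N/K^2.$$

Also $\zeta=u-k/K^2$. Thus $B$ is at fugacity $u$ up to an error $C_\ell/K^2$, and (10) gives (14).

Set $Z_x(s)=Z(x_1/\sqrt s)$ and $E_x(s)=\Delta\int_0^sZ_x\,ds'$. By (4), $E_x(s)$ is the average of $E((x_1+u)/\sqrt s)$ with weight $(1-|u|)_+$. Define

$$a_x=\eta_x-E_x,\qquad b_x=m_x-Z_x,$$

and extend both as odd functions of $x_1$. Then $a$ has drift $\Delta b$. A bar will denote the average over the $K\times K$ square centred at $x$.

Let $Y=\sum\bar a(-\Delta)^{-1}\bar a$, which is the least $\sum j^2$ over bond currents $j$ with divergence $\bar a$. Each hop, entry or exit changes $a$ by the divergence of a unit current on one bond and its mirror image. Its quadratic contribution to $Y$ is therefore at most $4/K^2$. The mean rate of such events is at most $CV$, by (13), and exchanges leave $a$ unchanged. Since $Y(0)=0$ and $Y(t)\ge0$,

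$$\int_0^t\sum_{x_1\ge1}\langle\bar a_x\bar b_x\rangle\,ds\le CtV/K^2. \tag{15}$$

Write $\bar a=\bar b+\bar c$, where $c=n-(E_x-Z_x)$ and $|c|\le c_0:=1+z_0$. We bound the sum in (15) from below in three regions.

For $x_1\le K$ we have $\bar a\bar b\ge-c_0^2/4$, so this region contributes at least $-CKL$. For $x_1>X\sqrt t$, with $X$ fixed and $t$ large, the Gaussian bound on $Z$ gives $\bar a\bar b\ge-Ce^{-X^2/5}\bar\eta$. This region contributes at least $-Ce^{-X^2/5}V$.

In the region between, take $\chi=1$ on $[0,z_0+2c_0]$. Wherever $\chi<1$ we have $\bar b\ge2c_0$, and so

$$\bar a\bar b\ge\tfrac12\bar b^2+\chi(\zeta)\,\bar b\,\bar c.$$

In the last term replace $\bar Z_x$ by $Z_x$, and $\bar E_x-\bar Z_x$ by $\rho(Z_x)$. The profiles are bounded and monotone, so the total cost is $O(KL)$ at almost every time. Now apply (14) to the $\ell$-squares that tile each $K$-square. By (13) and the Cauchy–Schwarz inequality, the terms $\sqrt{I_Q}$ contribute at most $C_KV\sqrt{Xt}=o(tV)$. Hence

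$$\limsup\frac1{tV}\int_0^t\sum_{K<x_1\le X\sqrt t}\langle\bar b_x^2\rangle\,ds\le C\Big(\frac X\ell+e^{-X^2/5}\Big)+\frac{C_{\ell,X}}{K^2}.$$

The right side is as small as we wish if $X$, $\ell$ and $K$ are chosen large in that order. Block averaging changes a smooth function of $(x_1/\sqrt t,s/t)$ by only $O(K/\sqrt t)$. Therefore $\langle m_x\rangle_s-Z_x(s)$ tends weakly to zero in these variables. The conservation law then gives the weak convergence of $\langle\eta_x\rangle_t$ to $E$.

(iv) We next show that $D=o(V)$ for the choice $z_x=Z_x(t)$. Let $M_j$ be the mean mobile density in column $j$. The log-sum inequality gives

$$I\ge L\sum_j(M_j-M_{j+1})\ln(M_j/M_{j+1}).$$

Each term is at least $2v(M_{j+1}-M_j)-v^2(M_j+M_{j+1})/2$, for any real $v$. Take $v=t^{-1/2}\varphi(j/\sqrt t,s/t)$, with $\varphi$ smooth and compactly supported. Sum by parts, use step (iii), and optimize over $\varphi$. This gives

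$$\liminf\frac{-F(t)}V\ge\int_0^1\frac{ds}{\sqrt s}\int_0^\infty\frac{Z'^2}Z\,d\xi=2\int_0^\infty\frac{Z'^2}Z\,d\xi. \tag{16}$$

Divided by $V$, the second term of (11) tends to $\int E\ln(z_0/Z)\,d\xi$. Here (12), (13) and the bound on $\ln(z_0/Z)$ control both ends of the integral. Tiling by $\ell$-squares and using (3), the last two terms are at most $V\int\{Z+p(Z)\}\,d\xi+o(V)$.

Since $\{Z+p(Z)\}'=EZ'/Z$, integration by parts and (5) give

$$\int_0^\infty\Big\{E\ln\frac{z_0}Z+Z+p(Z)\Big\}d\xi=-\int_0^\infty\Big(\xi E+\int_\xi^\infty E\Big)\frac{Z'}Z\,d\xi=2\int_0^\infty\frac{Z'^2}Z\,d\xi.$$

This is cancelled exactly by (16), so $D=o(V)$.

(v) To deduce (9) we use a concentration argument in the manner of Chatterjee [20]. In this step $C$ also depends on $O$ and $B$. Let $g_x$ be the translate of $O$ minus its conditional mean under $\mu$, given the configuration outside $B+x$. Put $S=\sum g_x$, with the sum over the strip.

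Let $S^x$ be the value of $S$ after $B+x$ is emptied. By (1), $|S-S^x|\le C$. Also $\langle g_xe^{\alpha S^x}\rangle_\mu=0$. For $|\alpha|\le1$, therefore,

$$\Big|\frac d{d\alpha}\langle e^{\alpha S}\rangle_\mu\Big|=\Big|\sum_x\big\langle g_x(e^{\alpha S}-e^{\alpha S^x})\big\rangle_\mu\Big|\le C|\alpha|V\langle e^{\alpha S}\rangle_\mu.$$

Thus $\ln\langle e^{\alpha S}\rangle_\mu\le C\alpha^2V$. The entropy inequality gives $|\langle S\rangle_t|\le D/|\alpha|+C|\alpha|V$, so $\langle S\rangle_t=o(V)$. Gibbs averages in $B$ are Lipschitz in the fugacities, uniformly in the surroundings. Letting $h\to0$ proves (9).

(vi) We now prove the order, starting with the corrugated surface. We use the shift map of Dobrushin [9], in the form given by Galvin and Kahn [10]. It has to be extended to interacting chains, and made uniform in both the surroundings and $r$.

Fix $z=Z(\xi)$, an $\ell$-square $B$ and its surroundings. Let $B^\circ$ consist of the cells farther than $R$ from the outside of $B$. Call a cell odd or even according to $x_1+x_2$. Let $W$ consist of the occupied odd cells of $B^\circ$ and their neighbours, ignoring all molecules outside $B^\circ$. Every boundary bond of $W$ joins an empty even cell inside to an empty odd cell outside.

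The connected components of the dual boundary are the contours $\gamma$. Each has a length $|\gamma|\ge4$ and a diameter, measured in the maximum norm. The set $W$ is the sum modulo 2 of their interiors. Let $W_k$ be the same sum over the contours of diameter at least $k$. A contour cannot enclose a larger one, so $W_k$ agrees with $W$ at both ends of each bond of $\partial W_k$. These bonds therefore have the property just stated.

Let $\mathbf e=(1,0)$. Shift all heads in $W_k$ by $\mathbf e$, and add a head in every cell of

$$W^+=\{v\in W_k:\ v-\mathbf e\notin W_k\}.$$

All four neighbours of an odd cell of $W_k$ lie in $W_k$. So the cells of $W^+$ are even, and

$$|W^+|=|W_k^{\rm even}|-|W_k^{\rm odd}|=|\partial W_k|/4.$$

The new configuration is allowed. The shifted heads stay in $W_k$, whose outer neighbours are empty. If $v\in W^+$ were adjacent to a shifted head, then $v-\mathbf e$ would be adjacent to an original head in $W_k$ and would lie in $W_k$, a contradiction. For given $W_k$ the map is injective.

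To compare weights, we integrate over all conformations and perform the map in three stages. First delete the molecules within $R$ of an end of a boundary bond, of which there are at most $2(2R+1)^2|\partial W_k|$. Then shift the remaining molecules in $W_k$ rigidly. By (1) this changes the energy by at most $2|\partial W_k|\sum|y|J(y)$. Finally, reinsert the deleted heads at their final positions, together with those of $W^+$.

By (2), each deletion or insertion changes the weight by $(qz)^{\mp1}$, up to a factor $e^{\pm J_0}$. The weight therefore grows by a factor of at least $\theta^{-|\partial W_k|}$, where

$$\theta^4=e^{J_1}/(qz),$$

and $J_1$ depends only on $R$, $J$ and $J_0$. As in step (i), the surroundings and the frame $B\setminus B^\circ$ cost only a factor $e^{C\ell}$. The probability that the contours of diameter at least $k$ form a given family is thus at most $e^{C\ell}\prod\theta^{|\gamma|}$.

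Let $T_k$ be their total length. Each contour has an Euler circuit, so at most $4^j$ contours of length $j$ pass through a given point. Summing over families gives

$$\langle T_k\rangle\le\ln\langle e^{T_k}\rangle\le C\ell+(\ell+1)^2\sum_{j\ge\max(k,4)}(4e\theta)^j. \tag{17}$$

We may assume $4e\theta\le1/2$, since otherwise (6) is trivial for large $A$.

A contour of diameter $k$ separates at most $\min(2k^2,|r||\gamma|)\le|\gamma|\min(k,|r|)$ pairs $(x,x+r)$. Hence at most $\sum_{k=1}^{|r|}T_k$ pairs have exactly one cell in $W$. By (17), their mean density as $\ell\to\infty$ is at most

$$\delta_1:=10(4e\theta)^4\ \ge\ \sum_{j\ge4}j(4e\theta)^j.$$

This bound is independent of $r$ and of the surroundings.

If $r$ is odd and both cells are occupied, exactly one of them lies in $W$. Applying (9) to the box average of $n_xn_{x+r}$ gives $G_\xi(r)\le\delta_1$.

Now take a horizontal bond whose two cells are empty. Either it crosses $\partial W$, or its even cell is empty and has no occupied neighbour. By (2), the second event has probability at most $e^{J_0}/(qz)$. Hence

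$$0\le1-2[n_0]_\xi\le\delta_2:=\delta_1+e^{J_0}/(qz).$$

For even $r$ we use $n_0n_r\ge n_0-n_0n_{r+\mathbf e}-(1-n_r-n_{r+\mathbf e})$. This gives

$$\tfrac12\ge G_\xi(r)\ge\tfrac12-\delta_1-\tfrac32\delta_2,$$

and (6) is proved.

For the flat surface, let $\rho_c=2/(\sqrt3d^2)$ be the close-packing density. Restrict the heads to discs of radius $\epsilon$ around the points of a triangular lattice of spacing $d+2\epsilon$. By (2),

$$p(z)\ge\rho_c(1+2\epsilon/d)^{-2}\{\ln(qz)+\ln(\pi\epsilon^2)-J_0\}.$$

For $qZ>1$, convexity, (3) and (9) give $[n_0]_\xi\ge\{p(Z)-p(1/q)\}/\ln(qZ)$. The value $p(1/q)$ does not depend on $q$. Hence $[n_0]_\xi\to\rho_c$ as $qZ\to\infty$.

In any packing of discs of diameter $d$, each Voronoi cell has area at least $1/\rho_c$, with equality only for the regular hexagon [21]. This remains true if the cells are truncated at distance $2d$, since a cell reaching that far contains a triangle of area $d^2>1/\rho_c$. The excess areas are nonnegative, and their sum per unit area is at most $1-[n_0]_\xi/\rho_c\to0$.

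Each head has a bounded number of others within any fixed distance. So, around all but a vanishing fraction of the heads, every excess within that distance is small. Packings are compact under local convergence, and a packing with no excess anywhere is the triangular lattice. This proves the statement for the flat surface.

The remaining claims follow quickly. Equation (5) gives $\int_{\xi_*}^\infty uE\,du\le2z_*$ and $\int_0^\infty uE\,du=z_0$. Together with $E\le z_0+1$, these give the first bound in (7). Convexity of $Z$ gives

$$\int_0^\infty E\ge\int_0^\infty Z\ge\frac{z_0^2}{2|Z'(0)|}=\frac{z_0^2}{\int_0^\infty E},$$

so $\int_0^\infty E\ge z_0$. The other two bounds follow from $\int_{\xi_*}^\infty E\le2z_*/\xi_*$ and the monotonicity of $E$.

For (8), apply (9) with $B=\{0,r\}$. The local partition function is $1+O(Z)$. By (1), the Boltzmann factor of the surroundings differs from $1$ by at most a summable combination of the $n_v$, and $[n_v]_\xi\le CZ$. The one-molecule formula follows in the same way.

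Lastly, the total-variation influence of a cell on one at distance $y$ is at most $Cqz$ for $|y|\le R$, and at most $CqzJ(y)$ beyond. For small $qz$ these influences sum to less than one. Dobrushin's uniqueness theorem [22] then shows that finite-box averages converge, uniformly in the surroundings, to a single mixing state. With (9), this proves the absence of order at the tip.

Comparison with experiment must take the limits of the model into account. The droplet is never exhausted, the mobile molecules do not interact, and anchored molecules move only by detaching. We also let $t\to\infty$ before $|r|\to\infty$. The range of the order therefore diverges with time, but we give no rate and do not claim that the film is a single domain. The constant $A$ depends on the chain length and is not optimized. Ordered phases have been observed in the diffusion zones of adsorbed atoms [23]. For a chain liquid on a crystalline surface, Eqs. (6) and (7) predict a superlattice diffraction peak that persists almost up to the edge of the precursor film.

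In conclusion, the short-range order found in simulations of asymmetric chains has a much stronger counterpart that can be proved. For flexible chains of any length, sufficiently strong grafting orders almost the whole film while it is still spreading. The order is of long range on a corrugated surface, and covers any prescribed number of shells on a flat one. In this model the proposal of Ref. [4], that interactions can be read from the film, holds exactly through Eqs. (5) and (8).

**Table I.** The two surfaces.

| Surface | In-plane position of a head | Core diameter | Effect of the core |
|---|---|---|---|
| Corrugated | centre of its cell | $1<d\le\sqrt2$ | excludes the four nearest cells |
| Flat | uniform in its cell | $d>\sqrt2$ | heads are hard discs in the continuum |

---

[1] F. Heslot, N. Fraysse and A. M. Cazabat, Nature **338**, 640 (1989).

[2] M. P. Valignat, N. Fraysse, A. M. Cazabat and F. Heslot, Langmuir **9**, 601 (1993).

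[3] A. Ulman, Chem. Rev. **96**, 1533 (1996).

[4] M. Haataja, J. A. Nieminen and T. Ala-Nissila, Phys. Rev. E **52**, R2165 (1995); see also **53**, 5111 (1996).

[5] M. N. Popescu, G. Oshanin, S. Dietrich and A. M. Cazabat, J. Phys.: Condens. Matter **24**, 243102 (2012).

[6] S. F. Burlatsky, G. Oshanin, A. M. Cazabat and M. Moreau, Phys. Rev. Lett. **76**, 86 (1996).

[7] M. N. Popescu and S. Dietrich, Phys. Rev. E **69**, 061602 (2004).

[8] D. B. Abraham, R. Cuerno and E. Moro, Phys. Rev. Lett. **88**, 206101 (2002).

[9] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[10] D. Galvin and J. Kahn, Combin. Probab. Comput. **13**, 137 (2004).

[11] I. Jauslin and J. L. Lebowitz, arXiv:1705.02032; Q. He and I. Jauslin, arXiv:2402.02615; Q. He, arXiv:2602.05294.

[12] A. Berrens, V. Betz, J. Giesselmann and S. Walter, arXiv:2610.21787.

[13] P. Kisliuk, J. Phys. Chem. Solids **3**, 95 (1957).

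[14] T. Richthammer, arXiv:math/0603140.

[15] J. Crank, *The Mathematics of Diffusion*, 2nd ed. (Clarendon, Oxford, 1975).

[16] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[17] F. Rezakhanlou, Commun. Math. Phys. **129**, 445 (1990).

[18] C. C. Chang and H.-T. Yau, Commun. Math. Phys. **145**, 209 (1992); C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, Berlin, 1999), Ch. 5.

[19] E. Kosygina, Ann. Probab. **29**, 1086 (2001); M. Fathi, ALEA **10**, 625 (2013).

[20] S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).

[21] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, Berlin, 1953).

[22] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Ch. 8.

[23] A. G. Naumovets and Yu. S. Vedula, Surf. Sci. Rep. **4**, 365 (1985).
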